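# Dripping Faucet Dynamics Derived from the Improved Mass-Spring Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The improved mass-spring model of Kiyono and Fuchikami is analyzed without numerical integration. In a slow-filling limit that retains both oscillation and necking, its return map is proved to converge to an elementary function with no fitted constant. This function gives the scaling law of the repeating unit structure and sharp thresholds for period doubling and for the coexistence of period-one orbits. Period doubling always comes first. We also prove the existence of chaos, and of Hénon-like strange attractors when the reset remembers the velocity. Finally, period-two motion is shown to cease at a positive flow rate, which is determined asymptotically for weak damping.

## §1. Introduction

Water leaking from a tap can fall with a steady beat, with alternately long and short intervals, or chaotically [1]. When the dripping intervals $T_n$ are plotted against the flow rate $Q$, one pattern, called a unit, recurs many times [2, 3]. Hysteresis and crises have also been measured [4].

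The usual theoretical description is a growing mass on a spring, introduced by Shaw [1]. Austin [2] and d'Innocenzo and Renna [5] studied it by substituting an assumed damped oscillation for its solution. Kiyono and Fuchikami [6] (KF) rebuilt the model from fluid simulations so as to include necking. In capillary units their equations are

$$
m\ddot z+(Q+\gamma)\dot z+k(m)z=m,\qquad \dot m=Q,\qquad k(m)=\kappa\max(m_c-m,0). \tag{1.1}
$$

When $z$ first reaches $z_{\rm crit}$, a drop falls and the state is reset by

$$
m\to\alpha m+\beta m_c,\qquad z\to z_0,\qquad \dot z\to0 . \tag{1.2}
$$

KF took $\kappa=11.4$, $\kappa m_c=52.5$, $\gamma=0.05$, $\alpha=0.2$, $\beta m_c=0.3$, $z_0=2$ and $z_{\rm crit}=5.5$. The flow velocity $v_0$ is related to the flow rate by $Q=2.636\,v_0$.

By numerical integration they found units made only of period-one (P1) and period-two (P2) motion at low flow, and chaos and hysteresis at higher flow. For the unit with $N$ oscillations per drop they fitted

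$$
v_{0,N}\approx0.58/N,\qquad T_N\approx2.2N+3.9 . \tag{1.3}
$$

They also suggested that a velocity-dependent reset might produce a Hénon-like attractor.

Later work confirmed the low-dimensional picture experimentally [7] and mapped the dripping regimes by experiment and fluid computation [8, 9]. The closest theoretical study is that of Coullet, Mahadevan and Riera [10]. They built an explicit return map from normal forms and a postulated reinjection, and examined it numerically. They also argued that damping makes very slow dripping periodic.

To our knowledge, none of these studies derives a return map from the equation of motion with proof. Several questions therefore remain. What fixes the constants in eq. (1.3)? Why does P2 motion appear before hysteresis? Can chaos be proved? Do the P2 units continue down to $Q=0$?

In this paper we answer these questions for eqs. (1.1) and (1.2). Two of the methods are borrowed: Langer's turning-point transformation [11], and the use of a large phase modulo $2\pi$ as the parameter of a limit map, as in Wang and Young [12].

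The equation of motion is solved in §2. The return map and its bifurcations are obtained in §3, and very low flow rates are treated in §4. A summary is given in §5.

## §2. Solution of the Mass-Spring Model

### 2.1 Equation of motion

We take the mass as the independent variable and put

$$
s=\frac m{m_c},\quad y=\kappa z,\quad \epsilon=\frac{Q}{m_c\sqrt\kappa},\quad \delta=\frac\gamma Q,\quad y_0=\kappa z_0,\quad y_c=\kappa z_{\rm crit}.
$$

A drop with remnant mass $\sigma m_c$ then obeys

$$
\epsilon^2\,[\,sy''+(1+\delta)y'\,]+\max(1-s,0)\,y=s,\qquad y(\sigma)=y_0,\quad y'(\sigma)=0 . \tag{2.1}
$$

Let $S(\sigma)$ be the first $s>\sigma$ at which $y=y_c$. The return map is $\sigma\mapsto\alpha S(\sigma)+\beta$. Necking begins at $s=1$. For $s\le1$ the local frequency and the remaining phase are

$$
\omega(s)=\sqrt{\frac{1-s}{s}},\qquad \Phi(s)=\int_s^1\omega=\arccos\sqrt s-\sqrt{s(1-s)} . \tag{2.2}
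$$

Throughout, the initial $\sigma$ lies in a fixed compact subset of $(0,1)$.

### 2.2 Slow elongation of the drop

The non-oscillating part of the motion is given exactly by

$$
Y(s)=-1+\frac1\epsilon\int_0^\infty e^{(s\tanh\phi-\phi)/\epsilon}(\cosh\phi)^{-1-\delta}\,d\phi . \tag{2.3}
$$

**Lemma 1.** *The function $Y$ is increasing and solves the differential equation in (2.1) for $s\le1$. On compact subsets of $(0,1)$, $Y$ and $Y'$ differ from $s/(1-s)$ and its derivative by $O((1+\delta)\epsilon^2)$. If $\epsilon\to0$ with $\delta$ bounded, then*

$$
\epsilon^{2/3}Y(1)\to H_0=3^{-2/3}\Gamma(\tfrac13)=1.2879,\qquad
\epsilon^{4/3}Y'(1)\to H_1=3^{-1/3}\Gamma(\tfrac23)=0.9389 .
$$

*Proof.* Let $L$ be the operator on the left of eq. (2.1), and let $E$ be the integrand in eq. (2.3). Then

$$
LE=[\,s\tanh^2\phi+\epsilon(1+\delta)\tanh\phi+1-s\,]E=-\epsilon\,\partial_\phi E .
$$

Hence $LY=-(1-s)+1=s$. Monotonicity holds because $E$ increases with $s$.

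For $s<1$ put $\phi=\epsilon l$. Then $E$ equals $e^{-(1-s)l}$ times a factor lying between $1-\epsilon^2[l^3/3+(1+\delta)l^2/2]$ and $1$. Differentiation in $s$ adds the factor $\epsilon^{-1}\tanh\epsilon l=l+O(\epsilon^2l^3)$. This gives the second assertion.

For $s=1$ put $\phi=\epsilon^{1/3}l$. Since $\phi-\tanh\phi\ge{\rm const}\cdot\min(\phi^3,\phi)$, dominated convergence applies. The limits are $\int_0^\infty e^{-l^3/3}dl=H_0$ and $\int_0^\infty le^{-l^3/3}dl=H_1$. ∎

### 2.3 Oscillation up to the onset of necking

The difference $u=y-Y$ solves $Lu=0$. With $u=s^{-(1+\delta)/2}w$ this becomes Whittaker's equation,

$$
w''+q\,w=0,\qquad q=\frac{\omega^2}{\epsilon^2}+\frac{1-\delta^2}{4s^2}. \tag{2.4}
$$

We approximate its solutions by $W=\sqrt\pi\,({\rm Bi}-i\,{\rm Ai})$, for which the following facts are standard [13, §§9.2, 9.7, 9.11]. The function satisfies $W''=tW$ and ${\rm Im}(\overline WW')=1$, and $|W(t)|$ is increasing. As $t\to-\infty$, up to relative errors $O(|t|^{-3/2})$,

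$$
W=|t|^{-1/4}e^{-i(\frac23|t|^{3/2}+\frac\pi4)},\qquad W'=i|t|^{1/2}W . \tag{2.5}
$$

At the origin, $W(0)=R_0e^{-i\pi/6}$ and $W'(0)=R_1e^{i\pi/6}$, where

$$
R_0=2\sqrt\pi\,{\rm Ai}(0)=1.2585,\qquad R_1=-2\sqrt\pi\,{\rm Ai}'(0)=0.9175 .
$$

Put $\eta=-(\frac32\Phi)^{2/3}$ and $t=\epsilon^{-2/3}\eta(s)$. The function $\eta$ is smooth on $(0,1]$, with $\eta'>0$, $\eta'(1)=1$ and $|\eta|\eta'^2=\omega^2$. For a real solution $u$, define $V$ and a complex amplitude $Z$ by

$$
u=s^{-(1+\delta)/2}\eta'^{-1/2}V,\qquad V={\rm Re}(ZW(t)),\qquad \frac{dV}{dt}={\rm Re}(ZW'(t)). \tag{2.6}
$$

**Lemma 2.** *Let $Lu=0$, $u(\sigma)=u_0$, $u'(\sigma)=u_1$, and $(1+\delta^2)\epsilon\to0$. Uniformly for $\sigma\le s\le1$,*

$$
Z=\epsilon^{-1/6}\sigma^{\delta/2}[\sigma(1-\sigma)]^{1/4}\Big(u_0-\frac{i\epsilon u_1}{\omega(\sigma)}\Big)e^{i(\Phi(\sigma)/\epsilon+\pi/4)}\,\big[1+O((1+\delta^2)\epsilon)\big]. \tag{2.7}
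$$

*Proof.* At $s=\sigma$, eq. (2.5) gives $ZW=(V-i\epsilon V_s/\omega)(1+O(\epsilon))$. There $V_s=\sigma^{(1+\delta)/2}\eta'^{1/2}[u_1+O(1+\delta)u_0]$. This proves eq. (2.7) at the initial point.

Equation (2.4) transforms into $V_{tt}=tV+\epsilon^{4/3}hV$ with $h=O(1+\delta^2)$. Variation of constants gives

$$
dZ/dt=-i\epsilon^{4/3}hV\overline W,\qquad |dZ/dt|\le\epsilon^{4/3}|h|\,|W|^2|Z| . \tag{2.8}
$$

Since $|W|^2=O(|t|^{-1/2})$ and $|t|=O(\epsilon^{-2/3})$, the coefficient of $|Z|$ has integral $O((1+\delta^2)\epsilon)$. Gronwall's inequality completes the proof. ∎

For $s$ bounded away from $1$, eqs. (2.5)–(2.7) reduce to

$$
u={\rm Re}\Big\{\Big(\frac\sigma s\Big)^{\delta/2}\Big[\frac{\sigma(1-\sigma)}{s(1-s)}\Big]^{1/4}\Big(u_0-\frac{i\epsilon u_1}{\omega(\sigma)}\Big)e^{i[\Phi(\sigma)-\Phi(s)]/\epsilon}\,[1+o(1)]\Big\}. \tag{2.9}
$$

The same formula holds for $\epsilon u'$ with an extra factor $i\omega(s)$ inside the braces.

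## §3. Dynamics in the Slow-Filling Limit

### 3.1 Return map

Let $\sigma_0=\alpha+\beta$ and $\Phi_0=\Phi(\sigma_0)$. Three combinations of the constants govern the motion:

$$
\zeta=\epsilon^{2/3}y_c,\qquad
b=\epsilon^{1/2}\sigma_0^{\delta/2}[\sigma_0(1-\sigma_0)]^{1/4}\Big(y_0-\frac{\sigma_0}{1-\sigma_0}\Big),\qquad
\lambda=\epsilon^{-1/3}\alpha\,\omega(\sigma_0). \tag{3.1}
$$

They measure the breakup length, the oscillation amplitude at the onset of necking, and the influence of one drop on the next. For the KF constants at $v_0=0.112$, one has $\epsilon=0.019$ and $(\zeta,b,\lambda)=(4.46,1.84,1.25)$. Thus $\epsilon$ is small while all three combinations are of order one.

This motivates the following limit. Take a sequence of faucets labelled by integers $N\to\infty$, and specify the flow rate of each by a phase $\theta\in[-2\pi,2\pi]$:

$$
\Phi_0/\epsilon=2\pi N-\pi/4-\theta . \tag{3.2}
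$$

We call this a *slow-filling limit* if $\sigma_0$ converges in $(0,1)$, $\delta$ converges, and $\zeta,b,\lambda$ converge to positive numbers satisfying

$$
H_0+bR_0<\zeta . \tag{3.3}
$$

The limits do not depend on $\theta$, and we denote them by the same letters. Condition (3.3) will ensure that breakup occurs during necking. In the KF example it reads $3.60<4.46$.

Define

$$
x_0(\xi)=H_0+bR_0\cos(\xi+\tfrac\pi6),\qquad x_1(\xi)=H_1+bR_1\cos(\xi-\tfrac\pi6),
$$

$$
\mathcal T(\xi)=-x_1+\sqrt{x_1^2+2(\zeta-x_0)}, \tag{3.4}
$$

and let $[\tau_-,\tau_+]$ be the range of $\mathcal T$. We write the $n$-th breakup mass as $S_n=1+\epsilon^{2/3}\tau_n$, so that $\tau_n$ is the scaled necking time.

**Theorem 1.** *In a slow-filling limit, the return map $\tau_{n+1}=F_N(\tau_n,\theta)$ converges to*

$$
\tau_{n+1}=\mathcal T(\theta+\lambda\tau_n), \tag{3.5}
$$

*with all derivatives in $(\tau_n,\theta)$, uniformly on compact sets. From the second drop on, every orbit lies within $o(1)$ of $[\tau_-,\tau_+]$.*

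*Proof.* **(i) State at the onset of necking.** For bounded $\tau=\tau_n$, the remnant is $\sigma=\sigma_0+\alpha\epsilon^{2/3}\tau=\sigma_0+O(\epsilon)$. With $\xi=\theta+\lambda\tau$, eqs. (3.1) and (3.2) give

$$
\Phi(\sigma)/\epsilon+\pi/4=2\pi N-\xi+o(1).
$$

Apply Lemma 2 with $u_0=y_0-Y(\sigma)$, which is of order $\epsilon^{-1/2}$, and $u_1=-Y'(\sigma)=O(1)$. The result is $\epsilon^{2/3}Z=be^{-i\xi}+o(1)$. Together with Lemma 1, this gives

$$
\epsilon^{2/3}y(1)\to x_0(\xi),\qquad \epsilon^{4/3}y'(1)\to x_1(\xi). \tag{3.6}
$$

**(ii) No breakup before necking.** Fix a small $d>0$. For $s\le1-d$, eq. (2.9) gives $\epsilon^{2/3}y=O(\epsilon^{1/6})$. For $1-d\le s\le1$, the monotonicity of $Y$ and $|W|$ gives

$$
\epsilon^{2/3}y\le H_0+bR_0(1+O(d))+o(1).
$$

By eq. (3.3), this is less than $\zeta$.

**(iii) Necking.** Put $s=1+\epsilon^{2/3}r$ and $x=\epsilon^{2/3}y$. For $r\ge0$, eq. (2.1) becomes

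$$
x_{rr}=1-\epsilon^{2/3}(1+\delta)x_r/s . \tag{3.7}
$$

Hence $x$ tends to $x_0+x_1r+r^2/2$. Since $x_0<\zeta$, this parabola crosses $\zeta$ exactly once for $r>0$, transversally, at $r=\mathcal T(\xi)$.

**(iv) Derivatives.** The left sides of eq. (3.6) are analytic in $(\tau,\theta)$. We show that they stay bounded for bounded complex $(\tau,\theta)$.

Let $\epsilon_*$ be the value of $\epsilon$ at $\theta=0$. Then $\epsilon^{-2}=\epsilon_*^{-2}+O(\epsilon_*^{-1})$, and $\delta$ is bounded with ${\rm Re}\,\delta\ge0$. The segment from $\sigma$ to $\sigma_0$ has length $O(\epsilon_*)$. On it, the linear system for $(y,\epsilon_*y')$ has coefficients $O(\epsilon_*^{-1})$. Therefore $|y|+\epsilon_*|y'|=O(\epsilon_*^{-1/2})$ at $\sigma_0$.

The integrand in eq. (2.3) is bounded in modulus by the real one with $1/\epsilon$ replaced by its real part and $\delta$ by $0$. Thus $Y$ and $Y'$ keep the orders of magnitude found in Lemma 1.

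Now repeat the proof of Lemma 2 with $t=\epsilon_*^{-2/3}\eta$, for the real and imaginary parts of $V$ together. The equation for $V_{tt}$ acquires an extra term $O(\epsilon_*|t|)V$. Its contribution to the Gronwall exponent is $O(\epsilon_*\int|t|^{1/2}dt)=O(1)$. The amplitudes therefore remain $O(\epsilon_*^{-2/3})$, which is the required bound.

By Vitali's theorem, eq. (3.6) holds with all derivatives. The coefficients of eq. (3.7) and the threshold $\epsilon^{2/3}y_c$ also converge with all derivatives in $\theta$. The implicit function theorem, applied at the transversal crossing, gives the same convergence for $F_N$.

**(v) Arbitrary initial remnant.** Lemmas 1 and 2 bound the left sides of eq. (3.6) for every admissible $\sigma$. Hence the first drop has $S\le1+O(\epsilon^{2/3})$. Since $\alpha\to0$, the next remnant is $\sigma_0+o(1)$. For such a remnant, $\epsilon^{2/3}|Z|\to b$, so steps (i)–(iii) apply with some phase $\xi$. ∎

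For large $N$, therefore, $F_N$ maps $[\tau_--1,\tau_++1]$ into itself and all orbits enter this interval. Because the theorem holds along every sequence, it is uniform on compact sets of the scaled constants. It thus describes the order of $1/\epsilon$ consecutive units of a single faucet.

### 3.2 Shape of the map function

The map falls more steeply than it rises. To see this, put for $r\ge0$

$$
H(r)=H_0+H_1r+\tfrac12r^2,\qquad R(r)e^{i\vartheta(r)}=W(0)+rW'(0).
$$

Then $R^2=R_0^2+R_0R_1r+R_1^2r^2$ and $\vartheta'=R^{-2}$. The relation $\mathcal T(\xi)=r$ is equivalent to

$$
\cos(\xi-\vartheta(r))=c(r),\qquad c=\frac{\zeta-H}{bR}. \tag{3.8}
$$

We claim that $c'<0$, that is, $(H-\zeta)R'<H'R$. This is immediate if $H\le\zeta$. Otherwise it follows from $H-\zeta<rH'$ and $0<rR'<R$. Moreover, $c(0)>1$ by eq. (3.3), and $c\to-\infty$ as $r\to\infty$. Hence $c(\tau_\pm)=\mp1$.

It follows that $\mathcal T$ has one minimum and one maximum per period, at

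$$
\xi_-=\vartheta(\tau_-),\qquad \xi_+=\vartheta(\tau_+)+\pi .
$$

Differentiating eq. (3.8) twice gives $\mathcal T''(\xi_+)=1/c'(\tau_+)<0$.

The two inverse branches are $\xi=\vartheta\pm\arccos c$. Their derivatives are $R^{-2}\pm D$, where $D=-c'/\sqrt{1-c^2}$. Neither derivative can vanish, since $\mathcal T$ is smooth. Also $D\to\infty$ at both ends, so $D>R^{-2}$ throughout. The greatest rising slope $\mu_+$ and the greatest falling slope $\mu_-$ are therefore

$$
\mu_\pm=\max_{\tau_-<r<\tau_+}\frac1{D(r)\pm R(r)^{-2}},\qquad\text{and}\qquad \mu_->\mu_+ . \tag{3.9}
$$

The asymmetry comes from $\vartheta'>0$: the phase of the oscillation keeps advancing during necking.

### 3.3 Period doubling and hysteresis

Put $A=\lambda\mu_-$ and $B=\lambda\mu_+$, so that $A>B$.

**Theorem 2.** *In a slow-filling limit, the following hold for all large $N$.*

*(a) If $A<1$, then for every $\theta$ all orbits converge to a single P1 orbit. If $A>1$, a P2 orbit exists on an interval of $\theta$.*

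*(b) If $AB<1$, then for every $\theta$ each orbit converges to a P1 or a P2 orbit.*

*(c) If $B<1$, the P1 orbit is unique for every $\theta$. If $B>1$, at least three P1 orbits coexist on an interval of $\theta$. If in addition $\lambda(\tau_+-\tau_-)<\xi_+-\xi_-$, then two P1 orbits are attracting on some interval of $\theta$.*

*Proof.* By Theorem 1, the slopes of $F_N$ lie in $[-A-o(1),B+o(1)]$. Fixed points of the limit map correspond to solutions of

$$
G(\xi):=\xi-\lambda\mathcal T(\xi)=\theta , \tag{3.10}
$$

and have multiplier $1-G'(\xi)$. Those with $G'\ne0$ persist for large $N$ and nearby $\theta$. Since $G(\xi+2\pi)=G(\xi)+2\pi$, we may take $\theta$ modulo $2\pi$.

(a) If $A<1$, then $F_N$ is a contraction. If $A>1$, eq. (3.10) provides an interval of $\theta$ with a fixed point $p$ of multiplier less than $-1$. Just to the right of $p$, we have $F_N(\tau)<p$ and $F_N^2(\tau)>\tau$.

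Let $p'$ be the first fixed point of $F_N^2$ to the right of $p$. It exists because the interval is invariant, and $F_N^2(\tau)>\tau$ on $(p,p')$. If $F_N(p')=p'$, some $\tau\in(p,p')$ would have $F_N(\tau)=p$. Then $F_N^2(\tau)=p<\tau$, a contradiction. Hence $p'$ has period two.

(b) Suppose that $\tau_0,\dots,\tau_3$ is an orbit of period four. The difference quotients

$$
\frac{\tau_3-\tau_1}{\tau_2-\tau_0}\qquad\text{and}\qquad\frac{\tau_0-\tau_2}{\tau_3-\tau_1}
$$

of $F_N$ have product $-1$. One is positive and the other negative, which forces $AB\ge1-o(1)$. So $F_N^2$ has no orbit of period two. Coppel's theorem [14] states that, for a continuous self-map of a compact interval without such an orbit, every orbit converges to a fixed point. Applying it to $F_N^2$ proves (b).

(c) If $B<1$, then $F_N(\tau)-\tau$ is strictly decreasing. If $B>1$, then $G$ decreases somewhere on $[\xi_-,\xi_+]$. A regular value taken there has at least three preimages, since $G\to\pm\infty$ as $\xi\to\pm\infty$.

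The additional condition says that $G(\xi_-)<G(\xi_+)$. We claim that, on $[\xi_-,\xi_+]$, some regular value strictly between these two is crossed downward. This is clear if $G$ stays between them. Otherwise it follows from $G'(\xi_\pm)=1$. For example, after exceeding $G(\xi_+)$, the function must return below that value before reaching $\xi_+$.

Such a value is crossed upward at least twice. At the upward crossings $0<G'\le1$, so the multipliers lie in $[0,1)$. ∎

The additional condition in (c) holds when $B$ is slightly above $1$, because the mean rising slope is smaller than $\mu_+$.

Since $A>B$, the thresholds $A=1$, $AB=1$ and $B=1$ are always reached in this order. Between the first two, each unit contains P2 motion and no longer period. The coexistence of P1 orbits, which KF identified as the source of hysteresis, begins only at the third. The sequence that they observed therefore holds for all scaled constants satisfying eq. (3.3).

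### 3.4 Unit structure and scaling law

The limit map is $2\pi$-periodic in $\theta$. By eq. (3.2), one period is one unit, and $N$ counts the oscillations per drop.

Period-doubling and tangent bifurcations of P1 motion occur at $\theta^*=G(\xi^*)$, where $\lambda\mathcal T'(\xi^*)=-1$ and $+1$, respectively. The equations $F=\tau$, $F_\tau=\mp1$ for the limit map $F$ have Jacobian $-\lambda\mathcal T''(\xi^*)$ with respect to $(\tau,\theta)$. When this is nonzero, the bifurcation point persists for $F_N$ at $\theta^*+o(1)$.

The dripping interval is $T_{n+1}=m_c(S_{n+1}-\alpha S_n-\beta)/Q$. We therefore obtain

$$
Q_N=\frac{m_c\sqrt\kappa\,\Phi_0}{2\pi N-\pi/4-\theta^*+o(1)},\qquad
T_N=\frac{2\pi(1-\sigma_0)}{\sqrt\kappa\,\Phi_0}\,N\,[1+O(N^{-2/3})]. \tag{3.11}
$$

For the KF constants, $\sigma_0=0.2651$ and $\Phi_0=0.5885$. With $(\zeta,b,\lambda)=(4.46,1.84,1.25)$, the function $G$ has a local maximum $\theta^*=-0.29$ at $\xi^*=0.85$. Evaluating the closed formulas gives the following comparison.

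| Quantity | Eq. (3.11) | Reported by KF [6] |
|---|---|---|
| Coefficient of $1/N$ in $v_{0,N}$ | 0.55 | 0.58 |
| Coefficient of $N$ in $T_N$ | 2.32 | 2.2 |
| $v_0$ at the forward tangent bifurcation, $N=5$ | 0.1123 | slightly above 0.112 |

### 3.5 Chaos

In the variable $\xi$, the limit map is $f(\xi)=\theta+\lambda\mathcal T(\xi)$.

**Theorem 3.** *In a slow-filling limit, the following hold for all large $N$.*

*(a) Suppose that, for some $\theta$, an orbit of $f$ satisfies $\xi_2<\xi_0<\xi_1$ and $\xi_3<\xi_0$. Then, on an interval of flow rates, $F_N$ has orbits of all periods and topological entropy at least $\ln\frac{1+\sqrt5}2$.*

*(b) Fix $\zeta$ and $b$, and let $\lambda$ be sufficiently large. For a set of flow rates of positive measure in the $N$-th unit, $F_N$ has an ergodic absolutely continuous invariant probability measure with positive Lyapunov exponent.*

*(c) In the situation of (b), replace the reset $\dot z\to0$ by $\dot z\to\rho\dot z$ with fixed $\rho\neq0$. The return map is then two-dimensional, and it has a Hénon-like strange attractor for a set of flow rates of positive measure in the $N$-th unit.*

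*Proof.* (a) The inequalities persist for large $N$ and nearby $\theta$. The image of $I=[\xi_2,\xi_0]$ covers $I'=[\xi_0,\xi_1]$, and the image of $I'$ covers $I\cup I'$. The loop $I\to I'\to I'\to I$ gives an orbit of period three. For a continuous interval map, period three implies all periods and the stated entropy bound [15].

(b) Let $K=-\mathcal T''(\xi_+)/2>0$, and put

$$
\xi=\xi_++\frac X{K\lambda},\qquad \theta=\xi_+-\lambda\tau_++\frac a{K\lambda},
$$

both shifted by the same multiple of $2\pi$ if necessary. By Taylor's formula and Theorem 1, the return map becomes

$$
X\mapsto a-X^2+O(1/\lambda)+o(1), \tag{3.12}
$$

in the $C^3$ norm on compact sets of $(X,a)$.

Jakobson's theorem applies to every family sufficiently $C^3$-close to the quadratic family. It gives a set of parameters of positive measure with an invariant measure of the stated kind [16]. Choose first $\lambda$ and then $N$ large. Since $a$ is a smooth monotone function of $Q$ with nonzero derivative, (b) follows.

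(c) Write the slope at breakup as $y'=\epsilon^{-4/3}P$. In Lemma 2 we now have $\epsilon u_1/u_0=O(\epsilon^{1/6})$ for bounded $P$. Steps (i)–(iv) of Theorem 1 therefore hold with $P$ as an additional variable. The limit map is

$$
(\tau,P)\mapsto(\mathcal T(\xi),\mathcal P(\xi)),\qquad \mathcal P=x_1+\mathcal T>0,\qquad \xi=\theta+\lambda\tau .
$$

Use the coordinates $X$ and $P-\mathcal P(\xi_+)$, restricted to a rectangle on which $P>0$. The return map is then $(a-X^2,0)+O(1/\lambda)+o(1)$ in the $C^3$ norm.

This map is a local diffeomorphism, because the flow is transverse to both $y=y_0$ and $y=y_c$ when $\rho P\ne0$. It is also injective. Indeed, the initial masses fill an interval of length $O(\epsilon/\lambda)$, on which $y/y_0$ stays close to $1$. Equation (2.1) then gives $y''<0$. A trajectory can thus cross $y=y_0$ only once in a given direction on that interval, so distinct initial states lie on distinct trajectories.

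The theorem of Mora and Viana, in the form given in [17], concerns families of diffeomorphisms sufficiently $C^3$-close to $(1-ax^2,0)$. Such a family has a strange attractor for a set of $a$ of positive measure. The substitution $X=ax$ puts our family in this form. ∎

The hypothesis of (a) is met at the flow velocity $v_0=0.115$, for which KF displayed their chaotic attractor. There eqs. (3.1) and (3.2) give $(\zeta,b,\lambda,\theta)=(4.54,1.87,1.24,0.45)$. With these values, three evaluations of eq. (3.4) yield

$$
\xi_0=3.40,\qquad \xi_1=5.33,\qquad \xi_2=1.38,\qquad \xi_3=2.25 .
$$

Each of the required inequalities holds with a margin greater than $1$.

## §4. End of the Unit Structure at Low Flow Rates

We now keep $\alpha,\beta,y_0,y_c$ fixed, assuming $\alpha,\beta>0$, $\sigma_0<1$ and $\sigma_0/(1-\sigma_0)<y_0<y_c$. The KF constants satisfy these conditions. We consider remnants in $J=[\beta,\sigma_0]$.

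At very low flow, the drop reaches $y_c$ just before the spring constant vanishes. The relevant quantities are

$$
s_*=\frac{y_c}{1+y_c},\qquad \sigma_*=\alpha s_*+\beta,\qquad \Lambda=\frac{\alpha\,\omega(\sigma_*)}{\omega(s_*)},\qquad \nu=\epsilon\delta=\frac{\gamma}{m_c\sqrt\kappa},
$$

$$
\chi=\frac{\omega(s_*)(1-s_*)^2}{\epsilon}\Big(y_0-\frac{\sigma_*}{1-\sigma_*}\Big)\Big[\frac{\sigma_*(1-\sigma_*)}{s_*(1-s_*)}\Big]^{1/4}\Big(\frac{\sigma_*}{s_*}\Big)^{\delta/2}. \tag{4.1}
$$

**Theorem 4.** *(a) Fix $\gamma>0$ with $\nu^2<4\min\{\beta(1-\beta),\,s_*(1-s_*)\}$. For all sufficiently small $Q$, every orbit converges to a single P1 orbit.*

*(b) Let $Q,\gamma\to0$ with $\chi$ converging in $(0,1)$, and write $S_n=s_*+\epsilon r_n/\omega(s_*)$. Up to an error $o(1)$ in the $C^1$ norm, the return map is given by Kepler's equation,*

$$
r_{n+1}+\chi\cos(r_{n+1}-\Lambda r_n-\theta)=0,\qquad \theta=[\Phi(s_*)-\Phi(\sigma_*)]/\epsilon . \tag{4.2}
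$$

*Theorem 2, apart from its last sentence, holds with $A=\Lambda\chi/(1-\chi)$ and $B=\Lambda\chi/(1+\chi)$.*

*(c) Let $Q_2(\gamma)$ be the infimum of the flow rates at which a P2 orbit exists in $J$. As $\gamma\to0$,*

$$
\chi(Q_2)\to\frac1{1+\Lambda},\qquad Q_2\sim\frac{\ln(s_*/\sigma_*)}{2}\,\frac{\gamma}{\ln(1/\gamma)} . \tag{4.3}
$$

*Proof.* In all the cases considered, $\delta\to\infty$. Fix $s_1$ slightly above $s_*$. On $[\beta,s_1]$, the coefficient in eq. (2.4) is

$$
q=\frac{4s(1-s)-\nu^2+\epsilon^2}{4s^2\epsilon^2}.
$$

Thus $q$ is of order $\epsilon^{-2}$, and $q'/q=O(1)$. Since $(w'^2+qw^2)'=q'w^2$, every solution of $Lu=0$ satisfies

$$
|u(s)|+\epsilon|u'(s)|\le{\rm const}\cdot(\sigma/s)^{\delta/2}\,\big(|u(\sigma)|+\epsilon|u'(\sigma)|\big). \tag{4.4}
$$

Direct differentiation also shows that $(1-s)u^2+\epsilon^2su'^2$ is non-increasing.

Apply these facts to $u=y-Y$. The second keeps $y$ below $y_c$ on a short interval of fixed length after $\sigma$. Beyond that interval, eq. (4.4) gives $|u|+\epsilon|u'|=O(e^{-d\delta})$ for a fixed $d>0$. Lemma 1 then yields

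$$
S=s_*+O(e^{-d\delta}+\epsilon). \tag{4.5}
$$

The derivative $\partial_\sigma y$ also solves $Lu=0$, with initial data

$$
u_0=0,\qquad u_1=-y''(\sigma)=\frac{\omega(\sigma)^2}{\epsilon^2}\Big(y_0-\frac\sigma{1-\sigma}\Big). \tag{4.6}
$$

Suppose first that $\delta\ge M\ln(1/\epsilon)$, with $M=2/d$. Near $s_*$, eq. (4.4) gives $u'\to0$ and $\partial_\sigma y\to0$. Hence $dS/d\sigma=-\partial_\sigma y/y'\to0$, and the return map is a contraction of $J$. This proves (a), where $\delta=\nu/\epsilon$.

Suppose next that $\delta=O(\ln(1/\epsilon))$ and that $\chi$ converges in $[0,1)$. Equation (4.1) shows that $\delta$ is at least a constant times $\ln(1/\epsilon)$. By eq. (4.5), after one drop both $\sigma-\sigma_*$ and $S-s_*$ are bounded by a positive power of $\epsilon$. On this scale $(\sigma/s)^{\delta/2}=(\sigma_*/s_*)^{\delta/2}(1+o(1))$.

Equation (2.9) now gives $u=O(\epsilon)$, so from the second drop on $S-s_*=O(\epsilon)$. For $s=s_*+\epsilon r/\omega(s_*)$, Lemma 1 and eq. (2.9) give

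$$
\frac{\omega(s_*)(1-s_*)^2}{\epsilon}\,(y-y_c)=r+\chi\cos(r-\Lambda r_n-\theta)+o(1).
$$

The $r$-derivative converges by the formula for $\epsilon u'$. The $r_n$-derivative converges by eq. (2.9) with the data (4.6). Since $\chi<1$, the root is unique and transversal, which proves eq. (4.2).

Implicit differentiation shows that the slope of this map ranges exactly over $[-\Lambda\chi/(1-\chi),\,\Lambda\chi/(1+\chi)]$. The limit of $\chi$ is unchanged while $\theta$ varies over a period. The proof of Theorem 2 therefore applies, and (b) follows.

For (c), fix $\gamma$. On the range $\delta>2/\ln(s_*/\sigma_*)$, the quantity $\chi$ increases with $Q$ from $0$ to a value of order $1/\gamma$. Let $Q(\chi_0)$ be the flow rate in this range at which $\chi=\chi_0$.

If $\chi_0<1/(1+\Lambda)$, any sequence with $\gamma\to0$ and $Q\le Q(\chi_0)$ has a subsequence in one of the two cases above, with $A<1$ in the second. So no P2 orbit exists for $Q\le Q(\chi_0)$ when $\gamma$ is small. If $1/(1+\Lambda)<\chi_0<1$, part (b) gives a P2 orbit within one unit of $Q(\chi_0)$. Hence $\chi(Q_2)\to1/(1+\Lambda)$.

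Taking logarithms in eq. (4.1) at $Q=Q_2$ gives

$$
\tfrac12\delta\ln(s_*/\sigma_*)=\ln(1/\gamma)+\ln\delta+O(1).
$$

With $Q_2=\gamma/\delta$, this proves eq. (4.3). ∎

Part (a) applies to the published KF constants, including $\gamma=0.05$. Their units of P1 and P2 motion are thus finite in number, as the argument of [10] would suggest. For the same constants with $\gamma\to0$, one has $\Lambda=2.66$. The three thresholds of §3.3 then lie at $\chi=0.273$, $0.352$ and $0.603$, and $Q_2\sim0.66\,\gamma/\ln(1/\gamma)$.

## §5. Summary

We derived the return map of the improved mass-spring model from its equation of motion. In the slow-filling limit it is the elementary map (3.5), and the units of the bifurcation diagram are its periods in $\theta$. The scaling law follows with explicit constants. The inequality $\mu_->\mu_+$ explains why period doubling precedes the coexistence of P1 orbits, and it guarantees a range containing only P1 and P2 motion.

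Chaos was proved in the topological sense at the scaled constants of the KF example. For strong coupling between drops, it was proved in the statistical sense on a set of flow rates of positive measure. A velocity-dependent reset then produces Hénon-like attractors, as KF suggested. At very low flow the map is governed by Kepler's equation, which locates the last P2 unit for weak damping.

These results concern the model and not the fluid equations. Theorems 1–3 and parts (b) and (c) of Theorem 4 are limit theorems without explicit error constants. The agreement at $N=5$ in §3.4 is therefore a comparison with published numbers, not a proof for that particular faucet.
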